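\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem*{Main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\bX}{\widehat X}
\newcommand{\M}{\mathfrak M}
\newcommand{\bM}{\widehat{\mathfrak M}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Perverse coherent sheaves on weighted blow-ups]
{Perverse coherent sheaves on weighted blow-ups.\\
Wall-crossing and Betti numbers for modifications of orbifold surfaces}
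\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakajima and Yoshioka joined the moduli spaces of sheaves on a smooth surface and on its blow-up by wall-crossings, and computed the virtual Hodge polynomials in every chamber. We extend both results to all modifications of orbifold surfaces at finitely many points.
\begin{enumerate}
\item[(a)] We describe the wall-crossing for a weighted blow-up, with arbitrary weights and an arbitrary stabilizer at the centre.
\item[(b)] We give an explicit formula for the Betti numbers in every chamber, and invert it. It holds in every positive rank, with no coprimality or smoothness assumption on the moduli.
\item[(c)] We deduce a formula for every modification, including resolutions of quotient singularities. If the centre has trivial stabilizers, the factor in rank $r$ is a twisted $r$-th power of the factor in rank one.
\end{enumerate}
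An example shows that there is no numerical formula when the centre is a curve.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a smooth projective surface and its blow-up at a point. Assuming that rank and degree are coprime, Nakajima and Yoshioka \cite{NY} joined the two moduli spaces of stable sheaves by a sequence of moduli spaces of perverse coherent sheaves. Neighbouring spaces are stratified Grassmann bundles over a common base. Their virtual Hodge polynomials are given by a universal formula \cite[Cor.~5.7]{NY}, whose limit is the blow-up formula of \cite{Yo,LQ,Go}.

We replace the blow-up by an arbitrary modification of an orbifold surface $X$. The basic case is the stacky weighted blow-up $p\colon\bX\to X$ with weights $(a,b)$, at a point with stabilizer $G$. Let $C$ be the exceptional curve, and put $E(j)=E(-jC)$ and $\ell=a+b-1$. We call a coherent sheaf $E$ on $\bX$ \emph{$m$-semistable} if, for $m-\ell\le j\le m$,
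\begin{enumerate}
\item $R^1p_*E(j)=0$,
\item $F_j=p_*E(j)$ is torsion free and $\mu$-semistable.
\end{enumerate}
Such sheaves of class $c$ form a stack $\bM^m(c)$. For $m=0$ and $c=p^*v$ it is the stack $\M_X(v)$ of $\mu$-semistable torsion free sheaves on $X$, and for $m\gg0$ it is $\M_{\bX}(c)$. We construct a diagram
\begin{equation}\label{eq:diagram}
\cdots\longleftarrow\bM^m(c)\longrightarrow\bM^{m,m+1}(c)
\longleftarrow\bM^{m+1}(c)\longrightarrow\cdots\tag{$*$}
\end{equation}
whose fibres are products of Grassmannians, indexed by the irreducible representations of $G$ (Theorem~\ref{thm:wall}).

The Betti numbers formula is Theorem~\ref{thm:betti}. We state it here for trivial $G$. Let $P$ be the Poincar\'e series and $L=t^2$. A class $c$ of rank $r>0$ is determined by $v=[F_m]$ and the lengths $d_j$ of $F_j/F_{j+1}$ for $m-\ell\le j<m$. Then
\begin{equation}\label{eq:intro}
P(\bM^m(c))=\sum_{(d_j)_{j<m-\ell}}\ \prod_{j<m}
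L^{d_{j-\ell}(\rho_j-d_j+d_{j-\ell})}\qb{\rho_j}{d_j-d_{j-\ell}}\cdot
P\Bigl(\M_X\bigl(v+\textstyle\sum_{j<m}d_j\,\pt\bigr)\Bigr).\tag{$**$}
\end{equation}
Here the $d_j$ are nonnegative integers, almost all zero, and
\[
\rho_j=r+\sum_{s=1}^{a-1}(d_{j-\ell+s}-d_{j-s}).
\]
For $a=b=1$ this is equivalent to the formula of \cite{NY}. For $a,b\ge2$ there is a new feature: $\rho_j$ varies and can be negative, so the larger Grassmannian can lie on either side of a wall, and the sum has signs. For Euler numbers we still obtain an infinite product, whose factors obey a recursion of Gale--Robinson type (Corollary~\ref{cor:product}).

The formula can be inverted. Together with a factorization of birational maps, this gives the general result.

\begin{Main}
Let $X$ be a polarized orbifold surface and $Y$ a modification of $X$ at finitely many points, with the pulled back polarization.

\textup{(1)} For every class $c$ of positive rank, $P(\M_Y(c))$ is a finite $\Z[L^{\pm1}]$-linear combination of the $P(\M_X(v))$. The coefficients do not depend on the polarization. They are obtained by composing the explicit formulas \eqref{eq:forward} and \eqref{eq:inverse}.

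\textup{(2)} Suppose that these points have trivial stabilizers. Let $\Lambda\subset K(Y)$ be generated by the sheaves supported on the fibres of $p\colon Y\to X$ over them. Then for $v$ of rank $r>0$ and $\gamma\in\Lambda$,
\[
P(\M_Y(p^*v+\gamma))=\sum_{n\in\Z}B_r(\gamma-n\,\pt)\,P(\M_X(v+n\,\pt)),
\]
where $B_r\colon\Lambda\to\Z[L^{\pm1}]$ is given in terms of $B_1$ by
\[
B_r(\gamma)=\sum_{\gamma_1+\dots+\gamma_r=\gamma}\ \prod_{\alpha}B_1(\gamma_\alpha)
\prod_{\alpha<\beta}L^{\chi(\cO,\cO)-\chi(\cO+\gamma_\alpha,\,\cO+\gamma_\beta)}.
\]
\end{Main}

Thus in case (2) all ranks are governed by rank one, that is, by Hilbert schemes of points. All formulas hold for the actual Betti numbers of the possibly singular moduli. They also hold for classes in the Grothendieck ring of stacks, hence for virtual Hodge polynomials.

The results of \cite{NY} have been developed in several ways. Mozgovoy \cite{Mo} treats classes of moduli stacks, Kuhn and Tanaka \cite{KT} virtual integrals, and Koseki \cite{Ko} semiorthogonal decompositions. Jiang, Li and Zhao \cite{JLZ} realize the formula by an action of $\widehat{\mathfrak{gl}}_r$. These works concern the ordinary blow-up of a smooth point. The resolution of an $A_1$-singularity is considered in \cite{Sa}. We know of no earlier formula for general weights or stabilizers.

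Several ideas below are borrowed. Chains of sheaves generalize the incidence variety of \cite[Th.~4.1]{NY}, and we obtain them by tilting as in \cite{VdB}. Lemma~\ref{lem:grass} is a cohomological form of the Quot formula of Jiang \cite{Ji} and Toda \cite{To}. Iterating that formula until only moduli on $X$ remain is Koseki's idea \cite{Ko}. The twisted product in \S\ref{sec:general} is that of \cite{KS}, and our factorization is a two-dimensional form of destackification \cite{Be}.

In \S\ref{sec:perverse} we identify perverse coherent sheaves with chains. In \S\ref{sec:moduli} we define their moduli and describe the two extreme chambers. The diagram \eqref{eq:diagram} is the subject of \S\ref{sec:wall}, and the Betti numbers that of \S\ref{sec:betti}. In \S\ref{sec:general} we prove the Main Theorem and show that it has no analogue for roots along curves.

\subsection*{Notations}

An \emph{orbifold surface} is a connected smooth proper two-dimensional Deligne--Mumford stack over $\C$, with trivial generic stabilizer and projective coarse space. It is a quotient stack with enough vector bundles \cite{Kr}, and its Quot schemes with fixed numerical class are projective \cite{OS}. A point is \emph{ordinary} if its stabilizer is trivial. A \emph{modification} of $X$ is an orbifold surface $Y$ over the coarse space of $X$, identified with $X$ over the complement of a finite set, the \emph{centre}.

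$K(X)$ is the Grothendieck group modulo the radical of the Euler form $\chi$. A nonzero sheaf has nonzero class. The class of an ordinary point is $\pt$.

For a quotient stack $\mathfrak X$ of finite type, $P(\mathfrak X)$ has either of two meanings: the series $\sum_i\dim H^i(\mathfrak X,\mathbb Q)t^i$, with $L=t^2$; or the class in the Grothendieck ring of stacks, with $L=[\mathbb A^1]$.

For $n\in\Z$ put $\qb ni=\prod_{k=1}^i(1-L^{n-i+k})/(1-L^k)$ if $i\ge0$, and $\qb ni=0$ if $i<0$. The Vandermonde identity
\begin{equation}\label{eq:vdm}
\qb{n+n'}{i}=\sum_{j+j'=i}L^{(n-j)j'}\qb nj\qb{n'}{j'}
\end{equation}
holds for all $n,n'\in\Z$, because it is polynomial in $L^n$ and $L^{n'}$.

$R(G)$ is the representation ring of $G$, and $d_\sigma$ is the multiplicity of an irreducible $\sigma$ in $d$. We write $d\ge0$ if all $d_\sigma\ge0$. We put $\langle d,d'\rangle=\sum d_\sigma d'_\sigma$ and $\qb d{d'}=\prod\qb{d_\sigma}{d'_\sigma}$.

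\section{Perverse coherent sheaves on weighted blow-up}\label{sec:perverse}

\subsection{Weighted blow-up}

Let $0\in X$ be a closed point with stabilizer $G$. Choose an \'etale chart $[\operatorname{Spec}A/G]$ with a single point over $0$, whose ideal $\mathfrak m=(x,y)$ is generated by a $G$-stable space $V=\C x\oplus\C y$. Formulas involving $x,y$ are read on this chart.

Give $x,y$ weights $a,b\ge1$, not necessarily coprime. We assume that $G$ preserves the grading $V=\bigoplus_wV_w$, which is no condition if $a=b$. Put
\[
\delta=\det V,\qquad \ell=a+b-1.
\]
Let $I_k\subset\cO_X$ be generated by the monomials of weight at least $k$. Thus $I_k=\cO_X$ for $k\le0$, $I_1=\mathfrak m$, and
\begin{equation}\label{eq:ideal}
I_k=xI_{k-a}+yI_{k-b}\qquad(k\ge1).
\end{equation}

The weighted blow-up $p\colon\bX\to X$ is the stacky Proj of $\bigoplus_{k\ge0}I_k$ (see \cite{ATW}). Over the chart it is the quotient of the quasi-affine scheme
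\[
\operatorname{Spec}A[x',y',s]/(x-s^ax',\,y-s^by')\setminus\{x'=y'=0\}
\]
by $G\times\C^*$, where $x',y',s$ have degrees $a,b,-1$. The exceptional curve is $C=\{s=0\}=[\mathbb P(a,b)/G]$. We have $\cO(1)=\cO(-C)$ and $K_{\bX}=p^*K_X(-\ell)$.

The \v Cech complex for $x',y'$ shows that $R^ip_*=0$ for $i\ge2$, that $p_*\cO(k)=I_k$, and that $R^1p_*\cO(k)=0$ for $k\ge-\ell$. On $\mathbb P(a,b)$, the monomials of weight $k$ form a basis of $H^0(\cO(k))$, and $h^1(\cO(k))=h^0(\cO(-k-\ell-1))$. The sections $x',y'$ give an exact sequence
\begin{equation}\label{eq:koszul}
0\to\delta\otimes\cO(-\ell-1)\to\bigoplus_wV_w\otimes\cO(-w)\to\cO\to0.
\end{equation}

\begin{Lemma}\label{lem:generate}
If a quasi-coherent complex $E$ satisfies $\mathbf Rp_*E(j)=0$ for $\ell+1$ consecutive values of $j$, then $E=0$.
\end{Lemma}

\begin{proof}
By \eqref{eq:koszul} the vanishing holds for all $j$. So the pull-back of $E$ to the quasi-affine scheme above has no cohomology, and is therefore zero.
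\end{proof}

\subsection{Chains}

\begin{Definition}
A coherent sheaf $E$ on $\bX$ is \emph{$m$-perverse} if $R^1p_*E(j)=0$ and $p_*E(j)$ is torsion free for $m-\ell\le j\le m$.

A \emph{chain} on $[m',m]$ is a sequence $F_{m'}\supset\dots\supset F_m$ of torsion free sheaves on $X$ with $I_{i-j}F_j\subset F_i$ for all $i,j$. A \emph{family} of chains consists of flat sheaves with flat quotients and torsion free fibres, satisfying the same inclusions.
\end{Definition}

\begin{Proposition}\label{prop:chain}
The functor $E\mapsto(p_*E(j))_j$ is an equivalence between $m$-perverse sheaves and chains on $[m-\ell,m]$. The same holds for flat families.
\end{Proposition}

\begin{proof}
Let $T=\bigoplus_{j=m-\ell}^m\cO(-j)$. Then $\mathbf Rp_*\mathcal End(T)$ is the matrix algebra $\mathcal A=(I_{i-j})$, in degree zero. By Lemma~\ref{lem:generate}, $T$ is a tilting bundle locally on $X$. Hence $\mathbf Rp_*\mathcal Hom(T,-)$ and $T\otimes^{\mathbf L}_{\mathcal A}-$ are inverse equivalences of the bounded above coherent derived categories.

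A chain is the same as an $\mathcal A$-module with torsion free components. Indeed, the maps $F_{j+1}\to F_j$ of such a module are isomorphisms off $0$, hence injective.

It remains to see that the complex $E$ attached to a chain is a sheaf. There are exact sequences
\[
0\to R^1p_*(H^{i-1}(E)(j))\to H^i(\mathbf Rp_*E(j))\to p_*(H^i(E)(j))\to0.
\]
For $m-\ell\le j\le m$ the middle term vanishes if $i\ne0$. If $i=0$ it is torsion free, so the left term, being supported at $0$, vanishes. Thus $\mathbf Rp_*(H^i(E)(j))=0$ for $i\neq0$, and $H^i(E)=0$ by Lemma~\ref{lem:generate}.

The equivalence exists over any base and commutes with derived base change. A bounded above coherent complex is a flat sheaf exactly when its derived fibres are sheaves. This gives the last assertion.
\end{proof}

\subsection{Numerical classes}

For $d\in R(G)$ let $[d]\in K(X)$ be the class of the skyscraper at $0$. For $v\in K(X)$ let $\phi(v)\in R(G)$ be the derived fibre at $0$. It is computed by the Koszul complex of $x,y$, so $\phi([d])=(1-V+\delta)d$. For $c\in K(\bX)$ put
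\[
v_j=\mathbf Rp_*c(j)\in K(X),\qquad
d_j=\mathbf R\Gamma\bigl(\mathbb P(a,b),c(j)|_C\bigr)\in R(G),
\]
where the restriction is derived. Then $v_j=v_{j+1}+[d_j]$. For an $m$-perverse sheaf and $m-\ell\le j<m$, $d_j$ is the representation $F_j/F_{j+1}$. Define
\begin{equation}\label{eq:rho}
\rho_m=\phi(v_{m-\ell+1})-\sum_{m-\ell<j<m}d_j+\sum_wV_w\sum_{m-\ell<j\le m-w}d_j .
\end{equation}
We also write $d_m^+=d_m$ and $d_m^-=\delta d_{m-\ell}$. For $k\in R(G)$ let $e_m(k)$ be the class of $k\otimes\cO_C(-m-1)$.

\begin{Lemma}\label{lem:classes}
\textup{(1)} $d_m^+-d_m^-=\rho_m$.

\textup{(2)} $\chi(e_m(k),c)=-\langle d_m^+(c),k\rangle$ and $\chi(c,e_m(k))=-\langle d_m^-(c),k\rangle$.

\textup{(3)} The class $e_m(k)$ has $v_m=0$, $d_j=0$ for $m-\ell<j<m$, and $d_m^\pm=-k$.

\textup{(4)} The map $c\mapsto(v_m;d_{m-\ell},\dots,d_{m-1})$ is an isomorphism $K(\bX)\cong K(X)\oplus R(G)^\ell$.
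\end{Lemma}

\begin{proof}
(1) We may assume that $c$ is the class of a vector bundle $E$. Tensor \eqref{eq:koszul} with $E(m+1)$. Powers of $s$ embed this exact complex in the Koszul complex of $x,y$ on $E(m-\ell)$, and the terms of the quotient are filtered by the sheaves $E(j)|_C$. Applying $\mathbf Rp_*$ gives
\[
\phi(v_{m-\ell})=\sum_{j=m-\ell}^md_j-\sum_wV_w\sum_{j=m-\ell}^{m-w}d_j.
\]
Now substitute $\phi(v_{m-\ell})=\phi(v_{m-\ell+1})+(1-V+\delta)d_{m-\ell}$.

(2) The first formula follows from $\mathbf R\mathcal Hom(\cO_C(-m-1),E)=E(m)|_C[-1]$. The second follows by Serre duality, since the fibre of $K_X$ at $0$ is $\delta$.

(3) We have $[\cO_C]|_C=[\cO_C]-[\cO_C(1)]$, and $\cO(i)$ has no cohomology on $\mathbb P(a,b)$ for $-\ell\le i<0$. This gives everything except $d_m^-$, which follows from (1).

(4) The class $(p^*v)(-m)$ maps to $(v;0,\dots,0)$. By (3), the classes $e_j(k)$ with $m-\ell\le j<m$ are triangular in the remaining coordinates. So the map is surjective.

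If $c$ lies in the kernel, then all $d_j(c)$ and $v_j(c)$ vanish by (1). By the localization sequence, $K(\bX)$ is generated by $p^*K(X)$ and the classes $e_j(k)$ with $j\in\Z$. These are orthogonal to $c$ by adjunction and (2). Hence $c=0$.
\end{proof}

We call $(v_m;d_{m-\ell},\dots,d_{m-1})$ the \emph{$m$-coordinates} of $c$.

\section{Moduli stacks of semistable perverse coherent sheaves}\label{sec:moduli}

\subsection{Stability}

We shall iterate blow-ups. So we allow the polarization $H$ of $X$ to be pulled back from an ample class on an orbifold surface $X_0$ of which $X$ is a modification. It is nef and big. Modifications of $X$ carry the pull-back of $H$.

\emph{Semistable} means torsion free of positive rank and $\mu_H$-semistable. For a torsion free sheaf this depends only on its restriction over the complement of any finite subset of $X_0$. In a flat family the condition is therefore constructible, as it is on $X_0$. Destabilizing quotients specialize, so it is open.

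Let $\M_X(v)$ be the stack of semistable sheaves of class $v$. We say that $H$ is \emph{bounded} if every $\M_X(v)$ is of finite type. Then $\M_X(v)$ is the quotient of an open subscheme of a Quot scheme by a general linear group, as in \cite{Ni}.

\begin{Lemma}\label{lem:bogomolov}
A semistable sheaf of rank $r$ satisfies $c_1^2-2r\operatorname{ch}_2\ge0$. If $H$ is ample, it is bounded.
\end{Lemma}

\begin{proof}
By \cite{KV} there is a finite flat cover $f\colon Z\to X$ by a smooth projective surface. If $F$ is semistable, so is $f^*F$, by the Galois descent argument of \cite[Lem.~3.2.2]{HL}. A torsion free sheaf on $Z$ violating the inequality has a subsheaf whose $c_1/\mathrm{rank}$ exceeds its own by a class in the positive cone \cite[Th.~7.3.3]{HL}. It is thus unstable for every nef and big class.

If $H$ is ample, the sheaves $f^*F$ with $F$ of a fixed class form a bounded family \cite[Th.~3.3.7]{HL}. So do the $F$, which are quotients of $f_*f^*F$ by the trace.
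\end{proof}

We assume that $H$ is bounded until \S\ref{sec:general}, where this is shown to be automatic.

A sheaf on $\bX$ is \emph{$m$-semistable} if it is $m$-perverse and the members of its chain are semistable. Let $\bM^m(c)$ be the stack of such sheaves of class $c$. By Proposition~\ref{prop:chain} and Lemma~\ref{lem:classes}(4), it is the stack of semistable chains with the $m$-coordinates of $c$. It is closed in a product of relative Quot schemes over $\M_X(v_{m-\ell})$, hence projective over that stack.

\begin{Remark}\label{rem:coarse}
Suppose that all semistable sheaves of the given rank $r$ and degree are $\mu$-stable. Then our stacks are $\C^*$-gerbes over their coarse spaces. They carry a line bundle of weight $r\ne0$, namely the determinant of the derived fibre at an ordinary point. So by Leray--Hirsch, passing to coarse spaces multiplies all Poincar\'e series, or all virtual Hodge polynomials, by a common factor. Our formulas then hold for the coarse spaces too. For $G=1$ and $a=b=1$ these are the spaces of \cite{NY}, by \cite[Th.~4.1]{NY}.
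\end{Remark}

\subsection{Two distinguished chambers}

For $v\in K(X)$ of rank $r>0$ put
\[
\nu(v)=|G|\bigl(c_1^2/2r-\operatorname{ch}_2\bigr)(v).
\]
Then $\nu(v-[d])=\nu(v)+\dim d$, and $\nu\ge0$ on semistable sheaves. For a coherent sheaf $E$ on $\bX$, let $h_j(E)$ be the length of $R^1p_*E(j)$ on $\operatorname{Spec}A$.

\begin{Lemma}\label{lem:h}
\textup{(1)} For every coherent sheaf $E$ we have $h_{j+ab}(E)\le\max(h_j(E)-1,0)$.

\textup{(2)} Let $E$ be $m$-semistable and $j\le m$, or let $E$ be semistable and $j$ arbitrary. Then $p_*E(j)$ is semistable, and $\nu(v_j(E))\ge h_j(E)\ge0$.
\end{Lemma}

\begin{proof}
(1) We forget $G$. The zero locus of a nonzero section $\lambda x'^b+\mu y'^a$ of $\cO(ab)$ has finite fibres over $X$. Hence this section induces a surjection $R^1p_*E(j)\to R^1p_*E(j+ab)$. If the two lengths were equal and positive, its determinant would be a nonconstant form in $\lambda,\mu$ with no nontrivial zero, which is impossible.

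(2) In the first case, \eqref{eq:koszul} embeds $E(j)$ in $E(j+a)\oplus E(j+b)$. So $p_*E(j)$ is torsion free by descending induction. In the second case this is clear. Semistability can be checked off $0$. Finally, $\nu(v_j)=\nu(p_*E(j))+h_j(E)$.
\end{proof}

\begin{Proposition}\label{prop:ends}
\textup{(1)} If $c$ has $m$-coordinates $(v;0,\dots,0)$, then $\bM^m(c)\cong\M_X(v)$. In particular $\bM^0(p^*v)\cong\M_X(v)$.

\textup{(2)} Let $n\ge1$ be an integer with $\nu(v_j(c))\le n$ for $0\le j<ab$. Then $\bM^m(c)=\M_{\bX}(c)$ for $m\ge abn+\ell$. In particular $p^*H$ is bounded.
\end{Proposition}

\begin{proof}
In (1) the chain is constant.

For (2), let $E$ be semistable of class $c$. Lemma~\ref{lem:h} gives $h_j(E)\le n$ for $0\le j<ab$, and then $h_j(E)=0$ for $j\ge abn$. So $E$ is $m$-semistable.

Conversely let $E$ be $m$-semistable, with torsion subsheaf $T$. Then $E/T$ is semistable, and $p_*T(j)=0$ for $j\le m$ by Lemma~\ref{lem:h}(2). For $0\le j<ab$ we get
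\[
n\ge\nu(v_j(E))=\nu(v_j(E/T))+h_j(T)\ge h_j(T).
\]
Hence $h_j(T)=0$ for $j\ge abn$. Thus $\mathbf Rp_*T(j)=0$ for $m-\ell\le j\le m$, and $T=0$ by Lemma~\ref{lem:generate}.
\end{proof}

\section{Wall-crossing}\label{sec:wall}

Let $\bM^{m,m+1}(c)$ be the stack of semistable chains on $[m-\ell+1,m]$ with invariants $v_m(c)$ and $d_j(c)$, $m-\ell<j<m$. Forgetting $F_{m-\ell}$, or $F_{m+1}$, gives the arrows of \eqref{eq:diagram}.

Let $f\colon\mathcal K^{-1}\to\mathcal K^0$ be a homomorphism of vector bundles on a stack. We denote by $\Gr^-(f,d)$ the stack of rank $d$ subbundles of $\mathcal K^{-1}$ killed by $f$, and by $\Gr^+(f,d)$ that of rank $d$ locally free quotients of $\operatorname{Coker}f$. Both are empty if $d<0$.

\begin{Theorem}\label{thm:wall}
For each irreducible representation $\sigma$ of $G$ there is a homomorphism of vector bundles $f_\sigma\colon\mathcal K_\sigma^{-1}\to\mathcal K_\sigma^0$ on $\bM^{m,m+1}(c)$, with
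$\operatorname{rk}\mathcal K^0_\sigma-\operatorname{rk}\mathcal K^{-1}_\sigma=\rho_m(c)_\sigma$, such that
\[
\bM^m(c)\cong\prod_\sigma\Gr^-(f_\sigma,d^-_m(c)_\sigma),\qquad
\bM^{m+1}(c)\cong\prod_\sigma\Gr^+(f_\sigma,d^+_m(c)_\sigma).
\]
The products are taken over $\bM^{m,m+1}(c)$.
\end{Theorem}

\begin{proof}
After a twist we may assume $m=\ell$. Let $F_1\supset\dots\supset F_\ell$ be a family of chains over a scheme $S$. We must describe the ways to add $F_0$ or $F_{\ell+1}$. Consider the subcomplex
\[
\mathcal K=\Bigl[\delta\otimes F_1\to\bigoplus_wV_w\otimes F_{\ell+1-w}\to F_\ell\Bigr]
\]
of the Koszul complex of $F_1$, placed in degrees $-2,-1,0$. Without the $G$-action it reads
\[
F_1\xrightarrow{(y,-x)}F_b\oplus F_a\xrightarrow{(x,y)}F_\ell.
\]

The $F_j$ are flat with torsion free fibres, so $x$ and $y$ act injectively on them. Thus $H^{-2}(\mathcal K)=0$, and the $F_j$ embed in their common sheaf $F^\circ$ of sections defined off $0\times S$. Put
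\[
\widetilde F=\{g\in F^\circ\mid xg\in F_a,\ yg\in F_b\}.
\]
A pair $(u,u')$ with $xu+yu'=0$ equals $(yg,-xg)$ for a unique section $g=u/y=-u'/x$ of $F^\circ$. Therefore
\[
H^{-1}(\mathcal K)=\delta\otimes\widetilde F/F_1,\qquad
H^0(\mathcal K)=F_\ell/(xF_b+yF_a).
\]
For $1\le j\le\ell$, formula \eqref{eq:ideal} gives
\begin{equation}\label{eq:inclusions}
\begin{gathered}
I_j\widetilde F\subset I_{j-a}F_a+I_{j-b}F_b\subset F_j,\\
I_{\ell+1-j}F_j=xI_{b-j}F_j+yI_{a-j}F_j\subset xF_b+yF_a.
\end{gathered}
\end{equation}
Taking $j=1$ in the first line and $j=\ell$ in the second, we see that $\mathfrak m$ kills both cohomology sheaves.

As a complex of $\cO_S$-modules with $G$-action, $\mathcal K$ is thus bounded and flat with coherent cohomology. So it is perfect. It commutes with base change, and its fibres have cohomology in degrees $-1$ and $0$. Comparing it with the Koszul complex of $F_1$, we find that the class of a fibre is \eqref{eq:rho}.

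The stack $\bM^{m,m+1}(c)$ is the quotient of a quasi-projective scheme by a linearized action of a general linear group, so it has enough vector bundles. Hence $\operatorname{Hom}_G(\sigma,\mathcal K)$ is represented by a two-term complex $f_\sigma$ of the stated rank.

By \eqref{eq:inclusions}, a subsheaf $F_{\ell+1}\subset F_\ell$ with flat quotient extends the chain exactly when it contains $xF_b+yF_a$. Such subsheaves correspond to $G$-equivariant locally free quotients of $H^0(\mathcal K)$. This is the second isomorphism.

If $F_0$ extends the chain, then $F_0\subset\widetilde F$, and likewise on each fibre. So $\delta\otimes F_0/F_1$ is a vector bundle on $S$ with a map to $H^{-1}(\mathcal K)$, and its fibres inject into $H^{-1}$ of the fibres of $\mathcal K$. This is a point of $\prod\Gr^-$. Conversely, for such a point, the preimage $F_0\subset\widetilde F$ is an extension of flat sheaves. Its fibres embed in the sheaves $\widetilde F$ of the fibres, so they are torsion free. It extends the chain by \eqref{eq:inclusions}.
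\end{proof}

\section{Betti numbers}\label{sec:betti}

\subsection{A single wall}

\begin{Lemma}\label{lem:grass}
Let $f\colon\mathcal K^{-1}\to\mathcal K^0$ be a homomorphism of vector bundles on a quotient stack of finite type, and let $\rho=\operatorname{rk}\mathcal K^0-\operatorname{rk}\mathcal K^{-1}$, of either sign. For all $d\in\Z$,
\begin{align*}
P(\Gr^+(f,d+\rho))&=\sum_{k\in\Z}L^{(d+k)k}\qb{\rho}{\rho-k}P(\Gr^-(f,d+k)),\\
P(\Gr^-(f,d))&=\sum_{k\in\Z}L^{(d+\rho+k)k}\qb{-\rho}{k}P(\Gr^+(f,d+\rho+k)).
\end{align*}
\end{Lemma}

\begin{proof}
First let the base be a point, and put $h=\dim\operatorname{Ker}f$. The first formula is \eqref{eq:vdm} for $(n,n',i)=(\rho,h,d+\rho)$. The second is \eqref{eq:vdm} for $(n,n',i)=(h+\rho,-\rho,h-d)$, combined with the symmetry $\qb ni=\qb n{n-i}$ for $n\ge0$. For classes in the Grothendieck ring, the general case follows by stratifying the base by $h$.

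For cohomology, consider first the universal case, in which the base is the quotient of a space of matrices by the two general linear groups. There the $\Gr^\pm$ are smooth, and projective over the base. There are finitely many orbits, with connected stabilizers. By the equivariant decomposition theorem \cite{BL}, the direct images of the constant sheaves are sums of shifted intersection complexes of orbit closures.

By triangularity, such a sum is determined by the Poincar\'e polynomials of its stalks. In either formula, move the monomials with negative coefficients to the other side. The case of a point then lifts the formula to an isomorphism of complexes, with $L$ acting as $[-2]$. Pull this back along the map classifying $f$, use proper base change, and take cohomology.
\end{proof}

By Lemma~\ref{lem:classes}(3), replacing $c$ by $c'=c-e_m(k)$ preserves $\bM^{m,m+1}(c)$ and $\rho_m$, and adds $k$ to $d_m^\pm$. We apply Lemma~\ref{lem:grass} to one factor in Theorem~\ref{thm:wall} at a time, taking the product of the others as the base. This gives
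\begin{align}
P(\bM^{m+1}(c))&=\sum_{c'+e_m(k)=c}L^{\langle d_m^-(c'),k\rangle}\qb{\rho_m}{\rho_m-k}P(\bM^m(c')),\label{eq:down}\\
P(\bM^{m}(c))&=\sum_{c'+e_m(k)=c}L^{\langle d_m^+(c'),k\rangle}\qb{-\rho_m}{k}P(\bM^{m+1}(c')).\label{eq:up}
\end{align}

\subsection{The formula and its inverse}

\begin{Theorem}\label{thm:betti}
Let $c\in K(\bX)$ have positive rank.

\textup{(1)} Let $(v_m;d_{m-\ell},\dots,d_{m-1})$ be the $m$-coordinates of $c$. Then
\begin{equation}\label{eq:forward}
P(\bM^m(c))=\sum_{(d_j)_{j<m-\ell}}\ \prod_{j<m}W_j\cdot
P\Bigl(\M_X\bigl(v_m+\textstyle\sum_{j<m}[d_j]\bigr)\Bigr),
\end{equation}
where
\[
W_j=L^{\langle\delta d_{j-\ell},\ \rho_j-d_j+\delta d_{j-\ell}\rangle}\qb{\rho_j}{d_j-\delta d_{j-\ell}}.
\]
The sum is over representations $d_j\ge0$, almost all zero. In each term $\rho_j$ is given by \eqref{eq:rho}, with $v_j=v_m+[d_j+\dots+d_{m-1}]$. For $m$ as in Proposition~\textup{\ref{prop:ends}(2)}, the left side is $P(\M_{\bX}(c))$.

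\textup{(2)} We have
\begin{equation}\label{eq:inverse}
P(\bM^0(c))=\sum_{(k_j)_{j\ge0}}\ \prod_{j\ge0}
L^{\langle d_j(c^{j+1}),k_j\rangle}\qb{-\rho_j(c^j)}{k_j}\cdot P(\M_{\bX}(c^\infty)).
\end{equation}
The sum is over representations $k_j\ge0$, almost all zero, and $c^j=c-\sum_{0\le i<j}e_i(k_i)$. For $c=p^*v$, the left side is $P(\M_X(v))$.

In both sums the stack on the right is empty outside a finite set of sequences, which depends only on $c$ and $m$ \textup(in \textup{(1)} we consider only sequences with $\delta d_{j-\ell}\le d_j$ for all $j$, the others having coefficient zero\textup).
\end{Theorem}

\begin{proof}
(1) Formula \eqref{eq:down} for the wall $j$ is a sum over the new coordinate $d_{j-\ell}\ge0$. Since $k=\rho_j-d_j+\delta d_{j-\ell}$, its coefficient is $W_j$. Apply it for $j=m-1,\dots,m'$. By the binomials and Lemma~\ref{lem:bogomolov}, a nonzero term satisfies
\[
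\dim d_{j-\ell}\le\dim d_j,\qquad\sum_j\dim d_j\le\nu(v_m).
\]
So does a nonzero term of \eqref{eq:forward}. If $m-m'>\ell\,\nu(v_m)$, these inequalities force $d_j=0$ for $j<m'$. Now use Proposition~\ref{prop:ends}(1).

(2) Let $n\ge0$, and suppose that $\bM^n(c^n)$ or $\M_{\bX}(c^n)$ is nonempty. Put $\Psi=\sum_{i=0}^{a-1}\nu(v_{-\ell-i})$. Then $\Psi(c^n)\ge0$ by Lemma~\ref{lem:h}(2).

For $j\ge0$, subtracting $e_j(k)$ lowers $\nu(v_{-\ell-i})$ by
\[
\dim k\cdot h^1(\cO(-j-i-\ell-1))=\dim k\cdot h^0(\cO(j+i)),
\]
computed on $\mathbb P(a,b)$. At least $\lfloor j/b\rfloor+1\ge(j+1)/b$ monomials have weight in $[j,j+a)$. Hence
\[
\sum_{j<n}(j+1)\dim k_j\le b\,\Psi(c).
\]
This leaves a finite set of sequences, independent of $n$. We may therefore apply \eqref{eq:up} to the walls $0,\dots,n-1$ in turn. For large $n$, Proposition~\ref{prop:ends}(2) applies to all the classes $c^n$ that remain.
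\end{proof}

\subsection{An ordinary centre}

Let $G=1$. Then $\phi$ is the rank, and \eqref{eq:forward} becomes \eqref{eq:intro}. Fix $v$ of rank $r$ and write classes in their $0$-coordinates. We obtain
\[
\sum_{n,d}P\bigl(\bM^0(v-n\,\pt;d_{-\ell},\dots,d_{-1})\bigr)\,q^n\prod_{i=1}^\ell z_i^{d_{-i}}
=\Theta_r^{a,b}(q;z)\sum_nP(\M_X(v-n\,\pt))\,q^n,
\]
where
\[
\Theta_r^{a,b}(q;z)=\sum_{(d_j)_{j<0}}\ \prod_{j<0}W_jq^{d_j}\prod_{i=1}^\ell z_i^{d_{-i}}.
\]
The other chambers follow by twisting.

\begin{Corollary}\label{cor:product}
\textup{(1)} We have $\Theta_r^{1,b}(q;z)=\prod_{i=1}^b\Theta_r^{1,1}(q;z_i)$ and
\[
\Theta_1^{1,1}(q;z)=\sum_{n\ge0}z^nq^{n(n+1)/2}\prod_{d=1}^n\frac1{1-L^dq^d}.
\]

\textup{(2)} For arbitrary weights, $\Theta_r^{a,b}|_{L=1}=\prod_{k\ge1}(1+y_k)^r$. Here $y_k=0$ for $k\le0$, and
\[
y_k=q\,y_k'\prod_{s=1}^{a-1}\frac{1+y_{k-\ell+s}}{1+y_{k-s}},\qquad
y_k'=\begin{cases}z_k&(1\le k\le\ell),\\ y_{k-\ell}&(k>\ell).\end{cases}
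\]
\end{Corollary}

\begin{proof}
(1) If $a=1$, then $\rho_j=r$, so the sum factors over the residues of $j$ modulo $\ell=b$. If also $b=r=1$, the sequence $n=d_{-1},d_{-2},\dots$ decreases by steps $0$ or $1$. Each value $1\le d\le n$ occurs, and each repetition of it contributes $L^dq^d$.

(2) Sum over $d_{-1},d_{-2},\dots$ in this order. When we reach $d_{-k}$, it occurs only in $W_{-k}$ and in a power $y_k^{d_{-k}}$; this defines $y_k$. By the binomial theorem the sum is $y_k^{d_{-k-\ell}}(1+y_k)^{\rho_{-k}}$. Inserting the formula for $\rho_{-k}$ gives the factor $(1+y_k)^r$ and the recursion. The process converges because $q^{\lceil k/\ell\rceil}$ divides $y_k$.
\end{proof}

\begin{Remark}
For $k>\ell$ the recursion is satisfied by $y_k=\zeta_k\tau_{k+a}\tau_{k+b}/(\tau_{k+1}\tau_{k+\ell})$ whenever $\zeta_{k+\ell}=q\zeta_k$ and
\[
\tau_k\tau_{k+\ell+1}=\tau_{k+1}\tau_{k+\ell}+\zeta_k\tau_{k+a}\tau_{k+b}.
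\]
This is a Gale--Robinson recurrence with coefficients. The weights $(2,2)$ and $(2,3)$ give Somos-4 and Somos-5.
\end{Remark}

\section{Arbitrary modifications}\label{sec:general}

In this section $H$ is ample on $X$, and $Y$ is a modification of $X$ with centre $\Sigma$.

\subsection{Factorization}

Call a point of an orbifold surface \emph{simple} if its stabilizer is $\mu_k\times\mu_l$, acting separately on coordinates $x,y$. Then $x^k,y^l$ are coordinates on the coarse space. A point with abelian stabilizer is simple exactly when the coarse space is smooth there. All but finitely many points are simple.

\begin{Lemma}\label{lem:factor}
There is a diagram
\[
X\longleftarrow X'\xrightarrow{\ \pi\ }Y'\longrightarrow Y
\]
which is the identity away from $\Sigma$, and whose outer arrows are compositions of weighted blow-ups. The morphism $\pi$ is flat and induces an isomorphism of coarse spaces.
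\end{Lemma}

\begin{proof}
Given $n\ge1$, we can make all points over $\Sigma$ simple by weighted blow-ups with weights divisible by $n$. First blow up the points with nonabelian stabilizer, with weights $(n,n)$. The new stabilizers are abelian, since they preserve the tangent line to $C$.

At a point with abelian stabilizer, choose eigencoordinates. The coarse space is locally toric, given by the positive quadrant and an overlattice of $\Z^2$. The blow-up with weights $(a,b)$ inserts the ray through $(a,b)$. Repeating this we realize a toric resolution, and at each step the weights may be multiplied by $n$. The generic stabilizer of every new curve then has order divisible by $n$.

Apply this to $Y$ with $n=1$ to get $Y_1$. Then let $n$ be a common multiple of the orders of the stabilizers of $Y_1$, and apply it to $X$ to get $X_1$. The two coarse spaces are smooth along the fibres over $\Sigma$, and isomorphic elsewhere. So they become isomorphic after blowing up points over $\Sigma$.

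Each of these blow-ups lifts to the orbifold. At a simple point, take weights with $ka=lb=e$, where $e$ is any common multiple of $k$ and $l$. The coarse space is then blown up at the point. The new points are simple, and the new curve has generic stabilizer of order $e$. Starting from $Y_1$ we always take $e=n$, and starting from $X_1$ we take $e$ divisible by $n$.

We obtain $Y'$ and $X'$ with the same coarse space. Along every curve, the order of the stabilizer in $Y'$ divides that in $X'$. \'Etale locally near the fibres over $\Sigma$, both are root stacks along coordinate axes, so there is a flat morphism $X'\to Y'$. These local morphisms glue, because $X'$ is normal, $Y'$ is separated, and they agree on a dense open set.
\end{proof}

\begin{Lemma}\label{lem:root}
A torsion free sheaf $E$ on $X'$ with class in $\pi^*K(Y')$ satisfies $E=\pi^*\pi_*E$. Hence $\M_{Y'}(c)\cong\M_{X'}(\pi^*c)$.
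\end{Lemma}

\begin{proof}
Locally $\pi_*$ takes invariants under a finite group. So it is exact, preserves flat families, commutes with base change, and satisfies $\pi_*\pi^*=\mathrm{id}$. The map $\pi^*\pi_*E\to E$ is generically an isomorphism and its source is torsion free, so it is injective. Its cokernel has class zero, hence vanishes. Semistability is preserved, since it can be checked away from $\Sigma$.
\end{proof}

\begin{proof}[Proof of the Main Theorem \textup{(1)}]
The polarization is bounded on $X'$ by Proposition~\ref{prop:ends}, and on $Y'$ by Lemma~\ref{lem:root}.

Boundedness also descends along a weighted blow-up $g$. Indeed, if $F$ is semistable of a fixed class, then $F^{\vee\vee}/F$ has bounded length by Lemma~\ref{lem:bogomolov}. So the semistable bundles $g^*F^{\vee\vee}$ have finitely many classes, and form a bounded family. Hence so do the $F^{\vee\vee}=g_*g^*F^{\vee\vee}$, and the $F$.

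Thus Theorem~\ref{thm:betti} applies to every blow-up in Lemma~\ref{lem:factor}. Use \eqref{eq:inverse} to pass from $Y$ to $Y'$, Lemma~\ref{lem:root} to pass to $X'$, and \eqref{eq:forward} to pass to $X$. The coefficients and the finite ranges of summation do not involve $H$.
\end{proof}

\subsection{Reduction to rank one}

Now let $\Sigma$ consist of ordinary points. Every orbifold in the factorization maps to $X$, and we write $p$ and $\Lambda$ for each of them. For functions on its numerical Grothendieck group put
\[
(f*g)(c)=\sum_{c'+c''=c}L^{-\chi(c',c'')}f(c')g(c'').
\]

\begin{proof}[Proof of the Main Theorem \textup{(2)}]
Let $\mathfrak N$ be one of the moduli problems met along the factorization: the semistable sheaves on one of the orbifolds, or the $m$-semistable sheaves for one of the blow-ups. Call $\mathfrak N$ \emph{good} if there is a function $f\colon[\cO]+\Lambda\to\Z[L^{\pm1}]$ such that, for all $v$ of rank $r>0$ and all $\gamma\in\Lambda$,
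\begin{equation}\label{eq:good}
P(\mathfrak N(p^*v+\gamma))=L^{\binom r2\chi(\cO,\cO)}
\sum_nf^{*r}(r[\cO]+\gamma-n\,\pt)\,P(\M_X(v+n\,\pt)).
\end{equation}
We require all sums, including those defining $f^{*r}$, to be finite. The problem $\M_X$ is good, with $f$ the characteristic function of $[\cO]$. We must show that $\M_Y$ is good; then $B_1(\gamma)=f([\cO]+\gamma)$.

We begin with an observation on a good $\mathfrak N$. For $v=[\cO]$, the nonempty stacks on the right of \eqref{eq:good} are those with $n\le0$. So the relation is triangular, and $f(c)$ is determined by the Poincar\'e series of the $\mathfrak N(c+i\,\pt)$ with $i\ge0$. If $f(c)\neq0$, one of these stacks is nonempty. Then so is $\mathfrak N(c)$, by elementary modifications at general points. Taking direct sums, we conclude:
\begin{equation}\label{eq:support}
\text{if }f(c^1),\dots,f(c^r)\text{ are nonzero, then }\mathfrak N(c^1+\dots+c^r)\ne\emptyset.
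\end{equation}

\emph{Step 1: if the problem on the right of \eqref{eq:forward} or \eqref{eq:inverse} is good, so is the one on the left.}
Regard the right side as a linear operator $T$ on functions of the class. A term of $T$ is a path of classes, whose steps $c'\mapsto c'+e_j(k)$ carry the coefficients of \eqref{eq:down} or \eqref{eq:up}. In \eqref{eq:forward} the path begins with a pull-back and a twist, which preserve $\chi$. We consider the paths in which all lower entries of the binomials are nonnegative. By Theorem~\ref{thm:betti}, only finitely many of them lead from a class with nonempty moduli to a given class.

If $u\in K(X)$ has rank zero, then $p^*u$ restricts to zero on the fibres over $\Sigma$. So translation by $p^*u$ does not change the coefficient of a path. Substituting \eqref{eq:good}, we get the same formula for the new problem, with $T(f^{*r})$ in place of $f^{*r}$. The double sum is finite. Indeed, only $n\le n_0$ contribute, for some $n_0$ depending on $v$. If $f^{*r}(c-n\,\pt)\ne0$ for such an $n$, then $\mathfrak N(c-n_0\,\pt)$ is nonempty by \eqref{eq:support}.

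It remains to prove $T(f^{*r})=(Tf)^{*r}$. The right side is a sum over $r$-tuples of paths. Adding the paths of a tuple gives one of finitely many paths, by \eqref{eq:support}. Each of these has finitely many such splittings. So we may compare the two sides one wall at a time, and for two factors.

Take classes $c',c''$ with invariants $d_1^\pm,\rho_1$ and $d_2^\pm,\rho_2$ at the wall $j$. By Lemma~\ref{lem:classes},
\[
\chi(c',c'')-\chi(c'+e_j(k_1),c''+e_j(k_2))
=\langle d_1^-,k_2\rangle+\langle d_2^+,k_1\rangle-\langle k_1,k_2\rangle.
\]
Add $\langle d_1^-,k_1\rangle+\langle d_2^-,k_2\rangle$ in the case of \eqref{eq:down}, and $\langle d_1^+,k_1\rangle+\langle d_2^+,k_2\rangle$ in the case of \eqref{eq:up}. The results are respectively
\begin{gather*}
\langle d_1^-+d_2^-,k_1+k_2\rangle+\langle k_1,\rho_2-k_2\rangle,\\
\langle d_1^++d_2^+,k_1+k_2\rangle+\langle-\rho_1-k_1,k_2\rangle.
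\end{gather*}
In each line the first term is the exponent attached to $c'+c''$ and $k_1+k_2$. The second is the exponent in \eqref{eq:vdm}. Summing with $k_1+k_2$ fixed proves the claim.

\emph{Step 2: if all $\bM^m$ are good, so is the problem of semistable sheaves on the blow-up.}
Let $f_m$ be the function for $\bM^m$. By the observation and Proposition~\ref{prop:ends}(2), $f_m(c)$ is constant for $m\gg0$. Let $f(c)$ be this value.

Fix $c$ of rank $r$ and let $m$ be large. If $c=\sum c^\alpha$ with all $f_m(c^\alpha)\neq0$, then the $c^\alpha$ are classes of $m$-semistable sheaves. Their direct sum has class $c$, so it is torsion free. The $c_1(c^\alpha)$ lie in the negative definite lattice of exceptional divisors, and $-\operatorname{ch}_2(c^\alpha)\ge-c_1(c^\alpha)^2/2\ge0$. So the first Chern classes and the colengths in the double duals are bounded. Such decompositions therefore lie in a finite set independent of $m$. Hence $f_m^{*r}(c)=f^{*r}(c)$ for $m\gg0$. The range of $n$ in \eqref{eq:good} is bounded uniformly in large $m$, by \eqref{eq:support} and Lemma~\ref{lem:bogomolov}. So \eqref{eq:good} passes to the limit.

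\emph{Step 3: goodness passes from $\bM^0$ to the blow-down, and from $X'$ to $Y'$.}
In both cases the new problem is the restriction of the old one to pulled back classes, and pull-back preserves $\chi$. So it suffices to show that if $\sum c^\alpha$ is a pull-back and all $f(c^\alpha)\ne0$, then each $c^\alpha$ is a pull-back. In the first case the coordinates $d_{-\ell},\dots,d_{-1}$ of the $c^\alpha$ are nonnegative with sum zero, so they vanish. In the second case apply Lemma~\ref{lem:root} to a direct sum.

Steps 1 and 2 lead from $X$ to $X'$, and Step 3 to $Y'$. Steps 1 and 3 then lead to $Y$.
\end{proof}

\begin{Remark}
The proof gives \eqref{eq:good} for finite $m$ as well. For the ordinary blow-up, write $[\cO]+\gamma_\alpha=[\cO(k_\alpha)]-n_\alpha\pt$. By Corollary~\ref{cor:product}(1), the rank one factor is $\prod_{d=1}^{m+k_\alpha}(1-L^dq^d)^{-1}$ for $k_\alpha\ge-m$. The exponent for $\alpha<\beta$ is
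\[
n_\alpha+n_\beta+\tfrac12(k_\alpha-k_\beta)(k_\alpha-k_\beta-1).
\]
This recovers the blow-up factor of \cite[Cor.~5.7]{NY}.
\end{Remark}

\subsection{Roots along a curve}

A birational morphism of orbifold surfaces may also extract a root along a curve of $X$. In that case no formula with numerical coefficients can exist.

\begin{Proposition}
Let $X$ be a del Pezzo surface of degree $2$ with $H=-K_X$. For a smooth curve $D\in|-2K_X|$, let $Y_D\to X$ be the third root stack along $D$. There is a rank two class $c$, constant in this connected family, such that $\M_{Y_D}(c)$ is empty for some $D$ and nonempty for others.
\end{Proposition}

\begin{proof}
A torsion free sheaf on $Y_D$ is a filtration $F_0\supset F_1\supset F_2\supset F_0(-D)$ on $X$ \cite{BV}. Up to a constant, its slope is the mean of the slopes of $F_0,F_1,F_2$. Define $c$ by $[F_0]=[F_1]=2[\cO]$, with $Q=F_1/F_2$ of rank one and degree two on $D$. Then $F_0=F_1$, and the mean is $-2/3$ because $D\cdot H=4$.

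For a saturated rank one subsheaf $N\subset F_0$, the mean is $\deg N$ if $N\to Q$ vanishes generically on $D$, and $\deg N-4/3$ otherwise. So semistability forces $\deg N\le0$, and $F_0$ is semistable. Then $h^2(F_0)=0$ and $h^0(F_0)\ge2$. Two independent sections cannot lie in a rank one subsheaf of degree at most zero, so $F_0\cong\cO^2$.

Semistability now says exactly that $\C^2\to H^0(Q/\text{torsion})$ is injective. Hence $\M_{Y_D}(c)$ is nonempty if and only if the genus three curve $D$ is hyperelliptic. For the anticanonical double cover $X\to\mathbb P^2$, the preimage of a general conic is hyperelliptic, while the ramification curve is a smooth plane quartic. Both lie in $|-2K_X|$.
\end{proof}

\end{document}
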